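# The 2-Token Theorem: A Short Proof via Countably Many Tokens

Claude

*Autonomous unpublished manuscript*

## Abstract

An automaton is history-deterministic if a single strategy, reading the input letter by letter, produces an accepting run on every word of its language. Lehtinen and Prakash (2025) proved that a parity automaton has this property exactly when Eve wins the 2-token game on it, as conjectured by Bagnol and Kuperberg (2018). Their proof is an induction on the parity index that repeatedly transforms the automaton.

We give a short proof that needs no such induction and leaves the automaton unchanged. If Eve wins the 1-token game, then the language is a countable union of sets on each of which she can resolve the nondeterminism. If she wins the 2-token game, then she can merge countably many strategies into one. The only outside results used for the characterisation are Ramsey's theorem, König's lemma, and the finite-memory determinacy of $\omega$-regular games.

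# 1 Introduction

Nondeterministic automata over infinite words describe the behaviour of non-terminating systems concisely. They are hard to use in synthesis, because the right choice of transition may depend on letters that have not yet been read. History-deterministic (HD) automata, introduced by Henzinger and Piterman as good-for-games automata [HP06], are those in which the past always suffices to make this choice.

The notion is defined by a game in which Adam supplies letters and Eve supplies transitions. Eve must build an accepting run whenever Adam's word is in the language. Solving this game directly involves determinising the automaton. The *2-token game* avoids this cost: Adam builds two runs of his own, and Eve's run has to be accepting only if one of his is.

In 2015, Kuperberg and Skrzypczak showed how to recognise HD coBüchi automata in polynomial time [KS15]. In 2018, Bagnol and Kuperberg introduced the 2-token game, proved that it characterises history-determinism for Büchi automata, and conjectured the same for parity automata [BK18]. Boker, Kuperberg, Lehtinen, and Skrzypczak proved the coBüchi case in 2020 [BKLS20]. Lehtinen and Prakash settled the conjecture in 2025 [LP25]; see also [Pra25].

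**The 2-Token Theorem** ([LP25])**.** *A nondeterministic parity automaton is history-deterministic if and only if Eve wins the 2-token game on it. Consequently, history-determinism is decidable in* **P** *for each fixed number of priorities, and in* **PSPACE** *in general.*

Lehtinen, Prakash, and Skrzypczak have since built on that work to lower the general bound to **NP** [LPS26], matching the lower bound of [Pra24].

The proof in [LP25] is the only proof of the full characterisation that we are aware of. (We know [LPS26] only through its abstract, which does not announce another.) It first prunes the automaton so that Eve wins from all reachable positions, and then climbs the parity hierarchy with two different induction steps. One step uses a priority reduction and an explorability argument. The other uses nested normalisation procedures, guided by ranks in the product of the 2-token game with a Zielonka tree.

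The proof given here needs none of these constructions. It consists of two independent statements.

1. If Eve wins the 1-token game, then she has countably many strategies such that, on every word of the language, one of them builds an accepting run.
2. If Eve wins the 2-token game, then she can merge countably many strategies into one.

**Example 1.** *Consider the usual Büchi automaton for the words over $\{a,b\}$ with finitely many $b$'s. It waits in a rejecting state, and may move at any time to an accepting state, from which $b$ leads to a rejecting sink. Eve wins the 1-token game by making this move one round after Adam. The strategies promised by the first statement are "move in round $n$", for $n\in\mathbb N$. They cannot be merged, since Adam can play $a$ until Eve moves and then play $ba^\omega$. So the second statement does need the second token.*

**Sources of the ideas.** The closest earlier argument is due to Acharya, Jurdziński, and Prakash [AJP24]. They showed that winning the 1-token game lets Eve dispense with any bounded lookahead. They combined this with a reduction to safety sublanguages, taken from [BHLP24], to treat semantically deterministic Büchi automata. Our Lemmas 3.5 and 3.6 are versions of these two facts.

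We apply their plan to each piece of Büchi's Ramsey decomposition of the language [Büc62], instead of to the whole language. To factorise words on the fly we use a classical device from proofs of McNaughton's theorem [Cho74, PP04]. That finite lookahead can often be bounded in regular games is a theme of [HKT12].

Our merging argument is an infinite version of Bagnol and Kuperberg's passage from two tokens to $k$ tokens [BK18]. Hazard and Kuperberg used the finite version to prove the characterisation for explorable automata [HK23]. In the terminology of [HK23, HIK26], our first statement says that winning the 1-token game implies *$\omega$-explorability*. To our knowledge, this implication and the merging of infinitely many strategies are new. Every fact about token games that we use is proved below.

# 2 History-Determinism, Token Games and Lookahead

Positions and rounds are numbered from $0$. For a sequence $w$, we write $w[i,j)$ for $w_i\cdots w_{j-1}$.

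**Parity automata.** A parity automaton $\mathcal A=(Q,\Sigma,q_0,\Delta)$ has finite sets of states $Q$ and letters $\Sigma$, an initial state $q_0$, and a finite set $\Delta$ of transitions $p\xrightarrow{a:c}q$. Each transition carries a letter $a$ and a priority $c\in\mathbb N$. As in [LP25], automata are complete: every state has an outgoing transition on every letter.

A *run* on $w\in\Sigma^\omega$ is an infinite path from $q_0$ labelled $w$, viewed as a sequence of transitions. It is *accepting* if the least priority that it sees infinitely often is even. The language $L(\mathcal A)$ is the set of words that have an accepting run. We fix $\mathcal A$ throughout.

**Definition 2.1** (HD game)**.** *Let $X\subseteq\Sigma^\omega$. In each round of the HD game for $X$, Adam chooses a letter and Eve extends her run by a transition on that letter. Eve wins the play if her run is accepting or Adam's word is not in $X$. We call $X$* resolvable *if she has a winning strategy. The automaton is* history-deterministic *if $L(\mathcal A)$ is resolvable.*

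**Definition 2.2** ($k$-token game)**.** *Eve builds one run and Adam builds $k$ runs. In each round:*

1. *Adam chooses a letter;*
2. *Eve extends her run by a transition on that letter;*
3. *Adam extends each of his runs by a transition on that letter.*

*Eve wins the play if her run is accepting or none of Adam's runs is.*

We say that Eve wins a game if she has a winning strategy. If she wins the 2-token game, then she wins the 1-token game, by treating Adam's run as two identical runs.

**Definition 2.3** (Selector)**.** *A* selector *on $S\subseteq\Sigma^\omega$ assigns to each $w\in S$ an accepting run $g(w)$ on $w$. It has* lookahead *$\ell\in\mathbb N$ if, for all $w,w'\in S$ and $t\in\mathbb N$,*
$$w[0,t+\ell)=w'[0,t+\ell)\quad\Longrightarrow\quad g(w)[0,t)=g(w')[0,t).$$

**Safety languages.** A *regular safety language* is the set of labels of the infinite paths from a designated root in a finite directed graph whose edges are labelled by letters.

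**Classical results.** We use the following three facts.

- *Ramsey's theorem.* If the two-element subsets of an infinite set are coloured with finitely many colours, then some infinite subset has all its pairs of the same colour.
- *König's lemma.* A finitely branching tree with no infinite branch is finite.
- *The Büchi–Landweber theorem* [BL69]. In a two-player turn-based game on a finite graph with an $\omega$-regular winning condition, one of the players has a finite-memory winning strategy.

# 3 Overview of Techniques

The two statements from the introduction are the following.

**Theorem 3.1.** *If Eve wins the 1-token game on $\mathcal A$, then $L(\mathcal A)$ is a countable union of resolvable sets.*

**Theorem 3.2.** *If Eve wins the 2-token game on $\mathcal A$, then every countable union of resolvable sets is resolvable.*

Both exploit the order of moves in a token game: Eve's transition in a given round depends only on Adam's transitions in *earlier* rounds. For Theorem 3.1, this lets her save one letter of lookahead. For Theorem 3.2, it lets her run an infinite chain of 2-token games, each feeding into the previous one.

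We now reduce Theorem 3.1 to four lemmas. The first two concern words and runs, and the last two concern games.

**Accepting patterns.** A *right congruence* is an equivalence $\approx$ on $\Sigma^*$ such that $x\approx y$ implies $xz\approx yz$ for all $z$. Call $E\subseteq\Sigma^+$ a *block language* if $EE\subseteq E$ and $E$ is a class of some right congruence with finitely many classes.

An *accepting pattern* is a pair $(u,E)$ of a finite word and a block language such that, for some state $q$ and some even priority $c$:

- $u$ labels a path from $q_0$ to $q$;
- every word of $E$ labels a path from $q$ to $q$ whose least priority is $c$.

Block languages are regular. Hence there are only countably many accepting patterns, and each set $uE^\omega$ is $\omega$-regular.

**Lemma 3.3.** *$L(\mathcal A)$ is the union of the sets $uE^\omega$ over all accepting patterns $(u,E)$.*

To build an accepting run on a word of $uE^\omega$, it suffices to cut the part after $u$ into blocks from $E$. These blocks may in general be arbitrarily long. Within a regular safety language, however, bounded lookahead is enough to find them.

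**Lemma 3.4.** *If $(u,E)$ is an accepting pattern, then every regular safety language $S\subseteq uE^\omega$ has a selector with some lookahead $\ell\in\mathbb N$.*

The 1-token game then removes the lookahead.

**Lemma 3.5.** *If Eve wins the 1-token game and $S$ has a selector with some lookahead $\ell\in\mathbb N$, then $S$ is resolvable.*

Finally, safety languages are all that matter, because a finite-memory strategy of Adam confines him to one.

**Lemma 3.6.** *An $\omega$-regular set $X$ is resolvable if every regular safety language contained in $X$ is resolvable.*

*Proof of Theorem 3.1.* Let $(u,E)$ be an accepting pattern. By Lemmas 3.4 and 3.5, every regular safety language contained in $uE^\omega$ is resolvable. By Lemma 3.6, so is $uE^\omega$. By Lemma 3.3, the union of these countably many sets is $L(\mathcal A)$. $\square$

Lemmas 3.3 and 3.4 are proved in Section 5, Lemmas 3.5 and 3.6 in Section 6, and Theorem 3.2 in Section 7.

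# 4 Applications and Concluding Remarks

*Proof of the 2-Token Theorem.* If $\mathcal A$ is HD, then Eve wins the 2-token game by following her HD strategy, since an accepting run of Adam shows that the word is in $L(\mathcal A)$.

Conversely, suppose that she wins the 2-token game, and hence the 1-token game. Then $L(\mathcal A)$ is a countable union of resolvable sets by Theorem 3.1, and so it is resolvable by Theorem 3.2.

The complexity bounds follow in the standard way. The 2-token game has an arena of polynomial size, whose vertices can record the last transition of each of the three runs. If $\mathcal A$ has $m$ priorities, we may rename them into $\{0,\dots,2m\}$, preserving order and parity.

For fixed $m$, the winning condition is a fixed $\omega$-regular language over triples of priorities, so a fixed deterministic parity automaton recognises it. The product with the arena is a parity game of polynomial size with a fixed number of priorities. Such games are solvable in polynomial time [Jur00].

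For arbitrary $m$, the winning condition is a polynomial-size Boolean formula over statements of the form "vertex $v$ is visited infinitely often". Games with such conditions, called Emerson–Lei games, are solvable in polynomial space [HD05]. $\square$

The same proof gives the extension to other acceptance conditions recorded in [LP25, Theorem 4.3].

**Corollary 4.1.** *A finite automaton with an $\omega$-regular acceptance condition is HD if and only if Eve wins the 2-token game on it.*

*Proof.* Let $\mathcal A$ be such an automaton, and take a Büchi automaton over the alphabet $\Delta$ that recognises its accepting runs. Replacing each label by the input letter it carries gives a Büchi automaton $\mathcal B$ for $L(\mathcal A)$. Accepting runs of $\mathcal B$ translate, transition by transition, into accepting runs of $\mathcal A$ on the same word.

Apply Lemmas 3.3 and 3.4 to $\mathcal B$, and translate the resulting selectors to $\mathcal A$; their lookahead is unchanged. The proofs of Lemmas 3.5 and 3.6 and of Theorem 3.2 apply to $\mathcal A$ as written, so we conclude as before. $\square$

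The longer proof in [LP25] yields more than the theorem. It gives normal forms for HD automata and builds Eve's strategy explicitly, whereas our Lemma 3.6 obtains strategies from determinacy. We recover neither those normal forms nor the **NP** bound of [LPS26].

# 5 Cutting Words into Blocks

We begin with Büchi's Ramsey argument.

**Lemma 3.3.** *$L(\mathcal A)$ is the union of the sets $uE^\omega$ over all accepting patterns $(u,E)$.*

*Proof.* Concatenating the paths in the definition of an accepting pattern shows that $uE^\omega\subseteq L(\mathcal A)$.

For the converse, define the *profile* of a nonempty word $v$ to be the set of triples $(p,c,q)$ such that $v$ labels a path from $p$ to $q$ with least priority $c$. There are finitely many profiles, and the profiles of $v$ and $v'$ determine that of $vv'$. So equality of profiles, with the empty word in a class of its own, is a right congruence with finitely many classes.

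Let $\rho$ be an accepting run on $w$. Let $c$ be the least priority that it sees infinitely often, and let $q$ be a state that it visits infinitely often. By taking visits to $q$ that are late enough and far enough apart, we obtain an infinite set $I$ of positions with the following property: for all $i<j$ in $I$, the path $\rho[i,j)$ goes from $q$ to $q$ and has least priority $c$.

Colour each pair $i<j$ in $I$ by the profile of $w[i,j)$. Ramsey's theorem gives positions $n_0<n_1<\cdots$ in $I$ all of whose pairs have the same colour $e$. Let $E$ be the set of nonempty words with profile $e$, and let $u=w[0,n_0)$. Then $w\in uE^\omega$.

The words $w[n_0,n_1)$ and $w[n_1,n_2)$ have profile $e$, and so does their concatenation. Hence $EE\subseteq E$, and $E$ is a block language. Since $u$ labels a path from $q_0$ to $q$ and $(q,c,q)\in e$, the pair $(u,E)$ is an accepting pattern. $\square$

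**Lemma 3.4.** *If $(u,E)$ is an accepting pattern, then every regular safety language $S\subseteq uE^\omega$ has a selector with some lookahead $\ell\in\mathbb N$.*

*Proof.* Let $\approx$ be a right congruence with finitely many classes, one of which is $E$. Call a pair of positions $i<j$ a *marker* of an infinite word $w$ if both $w[0,i)$ and $w[i,j)$ belong to $E$.

**Claim 1.** *If $(i,j)$ and $(i',j')$ are markers of $w$ and $j\le i'$, then $w[i,i')\in E$.*

We have $w[0,j)\in EE\subseteq E$ and $w[i,j)\in E$, so $w[i,j)\approx w[0,j)$. Appending $w[j,i')$ to both sides gives $w[i,i')\approx w[0,i')$. The latter word is in $E$, which proves the claim.

**Claim 2.** *There is $d\ge1$ such that, for all $uw\in S$ and $t\in\mathbb N$, the word $w$ has a marker $(i,j)$ with $t\le i<j\le t+d$.*

Fix a finite rooted graph that defines $S$. Let $x$ be a finite word, and let $s$ be a vertex reached from the root by a path labelled $ux$. Call a finite path from $s$ *good* if its label has a prefix $yz$ with $xy\in E$ and $z\in E$.

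Every infinite path from $s$ has a good prefix. Indeed, if its label is $w'$, then $uxw'\in S$, and so $xw'\in E^\omega$. In a factorisation of $xw'$ into words of $E$, let $xy$ be a product of initial factors that is longer than $x$, and let $z$ be the next factor. Then $z\in E$, and $xy\in E$ because $EE\subseteq E$.

The paths from $s$ that are not good therefore form a finitely branching tree with no infinite branch. By König's lemma, this tree is finite. It depends only on $s$ and the $\approx$-class of $x$, so only finitely many such trees arise. Choose $d\geq 1$ greater than all their heights.

Now let $uw\in S$ and $t\in\mathbb N$. Take a path from the root labelled $uw$, put $x=w[0,t)$, and let $s$ be the vertex of this path after $ux$. The next $d$ edges form a good path, which gives the required marker. This proves the claim.

**The selector.** Let $q$ and $c$ witness that $(u,E)$ is an accepting pattern. Fix a path $\pi$ from $q_0$ to $q$ labelled $u$. For each $v\in E$, fix a path $\lambda(v)$ from $q$ to $q$ labelled $v$ with least priority $c$.

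Given $uw\in S$ and $k\in\mathbb N$, let $(i_k,j_k)$ be the lexicographically least marker of $w$ with
$$kd\le i_k<j_k\le(k+1)d.$$
It exists by Claim 2. The word $w[0,i_0)$ is in $E$ by the definition of a marker. Since $j_k\le i_{k+1}$, each word $w[i_k,i_{k+1})$ is in $E$ by Claim 1. Thus
$$g(uw)=\pi\cdot\lambda\big(w[0,i_0)\big)\cdot\lambda\big(w[i_0,i_1)\big)\cdot\lambda\big(w[i_1,i_2)\big)\cdots$$
is an accepting run on $uw$.

We check that the first $t$ transitions of $g(uw)$ are determined by the first $t+2d$ letters of $uw$. For $t\le|u|$, they are part of the fixed path $\pi$. For $t>|u|$, take the least $k$ with $|u|+kd\ge t$. The first $|u|+(k+1)d\le t+2d$ letters determine $i_0,\dots,i_k$ and the blocks ending at these positions. They therefore determine the first $|u|+i_k\ge t$ transitions. So $g$ has lookahead $2d$. $\square$

# 6 From Lookahead to Strategies

The next lemma is the mechanism behind [AJP24, Theorem A], phrased for selectors.

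**Lemma 3.5.** *If Eve wins the 1-token game and $S$ has a selector with some lookahead $\ell\in\mathbb N$, then $S$ is resolvable.*

*Proof.* Fix a winning strategy $\sigma$ for Eve in the 1-token game, and let $g$ be a selector on $S$ with lookahead $\ell\ge1$. For $w\in S$, let $g'(w)$ be the run that $\sigma$ builds when Adam plays the word $w$ and the run $g(w)$. Since $g(w)$ is accepting, so is $g'(w)$.

In each round Eve chooses her transition before Adam chooses his. Hence, for $t\ge1$, the prefix $g'(w)[0,t)$ is determined by $w[0,t)$ and $g(w)[0,t-1)$. Both of these are determined by $w[0,t+\ell-1)$. So $g'$ is a selector with lookahead $\ell-1$.

Repeating this step gives a selector $h$ with lookahead $0$, which Eve uses in the HD game for $S$. In round $t$, if the $t+1$ letters played so far are a prefix of some $w\in S$, she plays the last transition of $h(w)[0,t+1)$. This finite run does not depend on the choice of $w$, and it extends her earlier moves. If there is no such $w$, she plays any available transition. On every $w\in S$, she builds the accepting run $h(w)$. $\square$

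For $X=L(\mathcal A)$, the following reduction is essentially that of [BHLP24].

**Lemma 3.6.** *An $\omega$-regular set $X$ is resolvable if every regular safety language contained in $X$ is resolvable.*

*Proof.* Suppose that $X$ is not resolvable. The HD game for $X$ has a finite arena and an $\omega$-regular winning condition. By the Büchi–Landweber theorem, Adam has a finite-memory winning strategy $\tau$. Let $S$ be the set of words of the plays consistent with $\tau$. In each such play, the word is in $X$ and Eve's run is rejecting. In particular, $S\subseteq X$.

The set $S$ is a regular safety language. Its graph has as vertices the pairs of a memory state of $\tau$ and a state of $\mathcal A$, and is rooted at the initial pair. It has one edge for each possible round consistent with $\tau$, labelled by Adam's letter.

Finally, $S$ is not resolvable, since any strategy of Eve, played against $\tau$, builds a rejecting run on a word of $S$. $\square$

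# 7 Playing with Countably Many Tokens

It remains to merge the strategies.

**Theorem 3.2.** *If Eve wins the 2-token game on $\mathcal A$, then every countable union of resolvable sets is resolvable.*

*Proof.* Let $X_0,X_1,\dots$ be resolvable sets; a finite family can be padded with empty sets. Let $\sigma_n$ be a winning strategy for Eve in the HD game for $X_n$, and let $\sigma$ be a winning strategy for her in the 2-token game.

As Adam plays a word, Eve builds two sequences of runs on it. For each $n\in\mathbb N$:

- the run $\rho_n$ follows $\sigma_n$;
- the run $\eta_n$ follows $\sigma$ in a play of the 2-token game in which Adam's two runs are $\rho_n$ and $\eta_{n+1}$.

These runs are well defined, by induction on the round, simultaneously for all $n$. Suppose that the first $t$ transitions of every run are defined, and that Adam plays the letter of round $t$. Each $\sigma_n$ then gives the next transition of $\rho_n$. To give the next transition of $\eta_n$, the strategy $\sigma$ needs only the letters so far and the prefixes $\eta_n[0,t)$, $\rho_n[0,t)$ and $\eta_{n+1}[0,t)$, all of which are already defined. No future letter is consulted, so playing $\eta_0$ is a strategy for Eve in the HD game for $\bigcup_n X_n$.

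Since $\sigma$ is winning, $\eta_n$ is accepting whenever $\rho_n$ or $\eta_{n+1}$ is. If Adam's word lies in some $X_n$, then $\rho_n$ is accepting. Hence $\eta_n$ is accepting, and so, in turn, are $\eta_{n-1},\dots,\eta_0$. $\square$

This completes the proof of the 2-token theorem.

# References

[AJP24] R. Acharya, M. Jurdziński, and A. Prakash. Lookahead games and efficient determinisation of history-deterministic Büchi automata. ICALP 2024. arXiv:2404.17530.

[BHLP24] U. Boker, T. A. Henzinger, K. Lehtinen, and A. Prakash. History-determinism vs fair simulation. CONCUR 2024.

[BK18] M. Bagnol and D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. FSTTCS 2018.

[BKLS20] U. Boker, D. Kuperberg, K. Lehtinen, and M. Skrzypczak. On succinctness and recognisability of alternating good-for-games automata. Preprint, 2020.

[BL69] J. R. Büchi and L. H. Landweber. Solving sequential conditions by finite-state strategies. *Transactions of the AMS* 138, 1969.

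[Büc62] J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, 1962.

[Cho74] Y. Choueka. Theories of automata on $\omega$-tapes: a simplified approach. *Journal of Computer and System Sciences* 8, 1974.

[HD05] P. Hunter and A. Dawar. Complexity bounds for regular games. MFCS 2005.

[HIK26] E. Hazard, O. Idir, and D. Kuperberg. Explorable parity automata. *Logical Methods in Computer Science* 22(4), 2026. arXiv:2410.23187.

[HK23] E. Hazard and D. Kuperberg. Explorable automata. CSL 2023.

[HKT12] M. Holtmann, Ł. Kaiser, and W. Thomas. Degrees of lookahead in regular infinite games. *Logical Methods in Computer Science* 8(3), 2012.

[HP06] T. A. Henzinger and N. Piterman. Solving games without determinization. CSL 2006.

[Jur00] M. Jurdziński. Small progress measures for solving parity games. STACS 2000.

[KS15] D. Kuperberg and M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.

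[LP25] K. Lehtinen and A. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. STOC 2025. arXiv:2503.24244.

[LPS26] K. Lehtinen, K. Prakash, and M. Skrzypczak. Checking history determinism for parity automata is in NP. LICS 2026, LIPIcs 380, 64:1–64:24.

[PP04] D. Perrin and J.-É. Pin. *Infinite Words: Automata, Semigroups, Logic and Games*. Elsevier, 2004.

[Pra24] K. Prakash. Checking history-determinism is NP-hard for parity automata. FoSSaCS 2024. arXiv:2310.13498.

[Pra25] K. Prakash. *History-Deterministic Parity Automata: Games, Complexity, and the 2-Token Theorem*. PhD thesis, University of Warwick, 2025. arXiv:2501.12302.
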